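\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\pc}{\mathrm{pc}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\far}{\mathrm{far}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\stagealgo}{\textrm{StageAlgorithm}}

\begin{document}
\title{Label-Consistent $k$-Clustering for General Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Points of a metric space arrive one at a time. Can we keep them divided into $k$ clusters of nearly optimal cost while rarely moving a point from one cluster to another?

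Work on consistent clustering has mostly counted changes of centers, but one change of center can move most of the points. We show that the points can be kept stable as well, at almost no loss in quality. For $k$-median, $k$-means and every $(k,z)$-objective over a given set of facilities, we turn any offline $\alpha$-approximation into an online $(\alpha+\eps)$-approximation. The reduction is deterministic, never uses more than $k$ clusters, and makes an amortized number of reassignments that is polylogarithmic in the number of points $n$ and the aspect ratio. For constant ratios we find the exact order of growth. We give a deterministic algorithm in which \emph{every} point changes its cluster $O(\log n)$ times, and which also makes only $\widetilde O(k)$ center changes. On the other hand, $\Omega(\log k)$ changes per point are necessary on average, even if the stream is known in advance.
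\end{abstract}

\section{Introduction}

A clustering of a growing data set is usually consumed by other systems, which have to redo their work whenever it changes. Lattanzi and Vassilvitskii~\cite{LV} therefore asked for \emph{consistent} algorithms, which stay close to the optimum after every insertion and modify their output rarely. They counted changes of centers. Fichtenberger, Lattanzi, Norouzi-Fard and Svensson~\cite{FLNS} proved that $k\cdot\mathrm{polylog}(n,\Delta)$ such changes suffice for a constant approximation of $k$-median, where $\Delta$ is the aspect ratio. This is optimal up to the polylogarithmic factor. Chan, Jiang, Wu and Zhao~\cite{CJWZ} later obtained the ratio $(1+\eps)\alpha^2$ from any offline $\alpha$-approximation.

Often the output that matters is the cluster of each point, that is, its \emph{label}. Replacing one center can relabel a constant fraction of the points, so the results above only give $\widetilde O(k)$ label changes per point. Two lines of work address labels directly.

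Moseley, Newman and Pruhs~\cite{MNP} forbid label changes altogether. No ratio depending only on $n$ and $k$ is then possible. Given an upper bound $B$ on the final optimum, they achieve cost $O(k^53^kB)$, and they show that deterministic algorithms must pay $\Omega(kB)$. Allowing clusters to merge does not give a constant deterministic ratio either~\cite{CP}, unless one allows $O(k)$ clusters instead of $k$~\cite{Fot}.

Chakraborty, Fichtenberger, Haeupler, Lattanzi, Norouzi-Fard and Svensson~\cite{CFH} allow label changes and study a single update. Given an old clustering, a batch of new points and a budget of reassignments, they approximate the best clustering within the budget. Gadekar, Gionis and Marette~\cite{GGM} study such a problem for $k$-center. These results do not say how large the budget must be to remain near the unconstrained optimum along a stream. That is the analogue for labels of the question answered in~\cite{FLNS}, and to our knowledge it was open even for constant ratios.

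\paragraph{Our Results.} We show that a polylogarithmic number of changes per point suffices for essentially every ratio that can be achieved offline.
\begin{itemize}
\item Any offline $\alpha$-approximation yields an online $(\alpha+\eps)$-approximation with $n\cdot\mathrm{polylog}(n,\Delta)$ reassignments in total (Theorem~\ref{thm:main}). Exhaustive search gives the ratio $1+\eps$. The recently announced algorithm of~\cite{OAI} gives $1+2/e+\eps$ for $k$-median in polynomial time, which is optimal unless $\mathrm{P}=\mathrm{NP}$.
\item A constant ratio can be maintained with $O(\log n)$ label changes for every single point, whatever $k$ and $\Delta$ are (Theorem~\ref{thm:log}). The same deterministic algorithm makes $k\cdot\mathrm{polylog}(n,\Delta)$ center changes, so it also has the guarantee of~\cite{FLNS}.
\item Every constant ratio requires $\Omega(n\log k)$ label changes, even offline (Theorem~\ref{thm:lower}). For $n^{\Omega(1)}\le k\le n/2$, the second result is thus optimal and the first is optimal up to polylogarithmic factors.
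\end{itemize}

\paragraph{Extensions and Limitations.} All proofs are written for sums of $z$-th powers of distances, so they cover $k$-means. They also cover both ways of naming a cluster, by its center or by an identifier in $\{1,\dots,k\}$. Theorem~\ref{thm:main} assumes that the set of possible centers is given in advance, as in~\cite{GKLX21}. Its bound is amortized, and its constant is exponential in $\mathrm{poly}(1/\eps)$. Theorem~\ref{thm:log} has none of these restrictions. Neither result can extend to deletions: with $k=2$ and $n/2$ points at each of two locations, inserting and deleting one remote point forces $\Omega(n)$ label changes every time.

\paragraph{Further Related Works.} Center changes have also been studied with outliers~\cite{GKLX21} and with deletions~\cite{BCGLP,BCF,Fan}. Reassignments of clients have been bounded for facility location~\cite{GKLX20}, where the number of clusters is not constrained. For correlation clustering, the optimal number of label changes per vertex is logarithmic~\cite{CLMP}.

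\section{Overview of Our Approach}

We first describe the reduction. Fix a guess $B$ of the optimum. While the guess is valid, a single solution $Y$, which depends on future points, has cost about $B$ at all times. The difficulty is that a few remote points can repeatedly change how many centers are left for the dense part of the instance. Nearly optimal solutions with different numbers of centers may be unrelated, so we cannot follow each such change.

We therefore cluster the instance in order of decreasing density. For the densest part, all we need to know about $Y$ is how much it pays there, up to a small additive error. For each of polylogarithmically many values we compute a solution of about that cost with few centers. One entry of this \emph{menu} is as good as $Y$, up to the factor $\alpha$, in both cost and number of centers. Each entry has a menu of its own for the next density level, and so on. The result is a tree whose leaves are clusterings, and we search it depth first. The right entry of a menu is never abandoned, so the search moves through each menu only once. The number of points whose labels are still at stake falls from one level to the next by more than the branching factor. Each level thus causes $\widetilde O(n)$ label changes.

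Two things have to be proved about the geometry. First, sparse parts may contain many points, and yet deciding them again must relabel only few. Second, cutting the instance by density must cost only $O(\eps B)$, although $Y$ is unknown. Both follow from knowing roughly how many centers can be spared. This quantity also governs the epochs of~\cite{FLNS}, and Lemmas~\ref{lem:slack} and~\ref{lem:redundant} are in the spirit of their lemma on well-separated pairs. Cutting an instance by scale appears in the approximation scheme of~\cite{CPP}, and hierarchies of periodically rebuilt solutions appear in~\cite{BCGLP}.

The second algorithm is different. It uses the radii of Mettu and Plaxton~\cite{MP} and maintains separated balls that move towards denser spots, as do the algorithms of~\cite{Fot,MNP}. We charge the label changes of a point to the growth of a weight attached to it, which stays between $1$ and $n$ and never decreases.

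\paragraph{Roadmap.} Section~\ref{sec:prelim} states the results, and Section~\ref{sec:regions} contains the structural lemmas. Section~\ref{sec:alg} describes \stagealgo. Sections~\ref{sec:changes} and~\ref{sec:cost} bound its label changes and its cost, and Section~\ref{sec:all} completes the reduction. Sections~\ref{sec:log} and~\ref{sec:lower} prove the other two theorems and can be read independently.

\section{Preliminaries and Formal Statement of the Main Results}\label{sec:prelim}

Let $(V,d)$ be a metric space whose nonzero distances lie in $[1,\Delta]$, and let $F\subseteq V$ be a finite set of \emph{facilities}. \emph{Clients} arrive at points of $V$, possibly several at one point, and $P_t$ is the set of the first $t\le n$ clients. Fix a constant $z\ge1$; $k$-median is $z=1$ and $k$-means is $z=2$. Put $d(x,\emptyset)=\infty$ and
\[
\cost(X,P)=\sum_{p\in P}d(p,X)^z,\qquad \OPT_j(P)=\min_{X\subseteq F,\ |X|\le j}\cost(X,P),
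\]
with $\OPT_j=\infty$ for $j\le0$. Note that $\OPT_j(P_t)$ is nondecreasing in $t$. Balls $\Ball(x,r)$ are closed, and $n_t(x,r)$ is the number of clients of $P_t$ in $\Ball(x,r)$.

After each insertion, an algorithm outputs a label in $\{1,\dots,k\}$ for each client and a center for each label in use. It pays $d(p,c)^z$ for a client $p$ whose label has center $c$. A client undergoes a \emph{label change} if its label differs in two consecutive outputs, and a \emph{reassignment} if its center differs. If we name clusters after their centers, every label change is a reassignment. Lemma~\ref{lem:lazy} gives a converse.

\begin{theorem}\label{thm:main}
Fix $\alpha\ge1$ and $\eps>0$, and let $\cA$ be an offline algorithm that, for any metric, facilities, clients and $j$, returns at most $j$ centers of cost at most $\alpha\OPT_j$. There is a deterministic online algorithm that is given $F$, runs in polynomial time with oracle access to $\cA$, and has the following properties.
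\begin{enumerate}
\item Its output at every time $t$ costs at most $(\alpha+\eps)\OPT_k(P_t)$.
\item It makes $2^{\mathrm{poly}(1/\eps)}\cdot n\log^7 n\,\log(n\Delta)$ reassignments in total.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:log}
There is a deterministic polynomial-time online algorithm that needs no advance knowledge of $V$, $n$ or $\Delta$, uses only arrived clients as centers, and has the following properties.
\begin{enumerate}
\item Its output always costs $O(1)$ times the optimum with $k$ centers anywhere in $V$.
\item Every client undergoes $O(\log n)$ label changes.
\item The set of centers undergoes $O(k\log^2n\,\log(n\Delta))$ changes in total.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
For all $c\ge1$ and $2\le k\le n/2$ there is a stream of at most $n$ clients, with $F=V$ and $\Delta\le n(4c)^{1+\log_2k}$, on which every sequence of $c$-approximate outputs makes at least $n\lfloor\log_2k\rfloor/16$ label changes.
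\end{theorem}

In Sections~\ref{sec:regions}--\ref{sec:all} we assume that $\eps\le1/5$, that $k\le|F|$ and $k<n$, and that $n$ is known. We prove the ratio $(1+O(\eps))\alpha$, which suffices after rescaling $\eps$. The notation $O_\eps$ hides factors $2^{\mathrm{poly}(1/\eps)}$. We fix $K=\mathrm{poly}(1/\eps)\ge1$ such that
\begin{equation}\label{eq:tri}
(a+h)^z\le(1+\eps)a^z+Kh^z\qquad\text{for all }a,h\ge0 .
\end{equation}
Such a $K$ exists, as one sees by distinguishing whether $h\le((1+\eps)^{1/z}-1)a$.

\section{Stages and Dense Regions}\label{sec:regions}

Put $\beta=(1+\eps)\alpha$, $\theta=\eps/(8\cdot6^z\beta^2)$ and $\eta=\theta/240$. The execution is divided into \emph{stages}. A stage has a guess $B>0$ and an integer $0\le J<k$, from which we define
\[
M=\beta(1+5\eps)B\le2\beta B,\qquad \ell=\lfloor\theta J\rfloor,\qquad \lambda=\frac{2M}{\ell+1}.
\]
Here $M$ is the target cost, $\ell$ is a number of spare centers, and $\lambda$ is the price of a center. Since $\ell+1>\theta J$,
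\begin{equation}\label{eq:Jlambda}
(2J+1)\lambda\le 6M/\theta=M/(40\eta).
\end{equation}
Section~\ref{sec:all} will ensure that the first time $t_0$ of a stage satisfies
\begin{equation}\label{eq:rigid}
\OPT_{k-2J-1}(P_{t_0})>2^{z+1}M .
\end{equation}
The \emph{horizon} $T$ of the stage is the last time at which both $\OPT_k(P_T)\le B$ and $\OPT_{k-J}(P_T)\le2^{z+1}\beta M$. It is $0$ if there is no such time. The horizon is used only in the analysis, and statements about it assume $T\ge t_0$.

\subsection{Spare and Redundant Centers}

The first lemma uses the standard projection of one solution onto another; see, for example, \cite{CKNY}.

\begin{lemma}\label{lem:slack}
There is $Y\subseteq F$ with $|Y|\le k-\ell$ and $\cost(Y,P_T)\le(1+\eps)B$.
\end{lemma}
\begin{proof}
This is clear if $J=0$. Otherwise let $Y_0$ and $W$ be optimal for $P_T$ with $k$ and $k-J$ centers. Map each center of $W$ to its nearest center in $Y_0$. Fix $J$ centers of $Y_0$ outside the image, and delete $\ell$ of them uniformly at random. Every client $p$ has a center of the image within distance $2d(p,W)+d(p,Y_0)$. The expected increase in cost is therefore at most
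\[
\theta\cdot3^z\bigl(\cost(W,P_T)+\cost(Y_0,P_T)\bigr)\le\theta\cdot3^z(2^{z+2}\beta^2+1)B\le\eps B.\qedhere
\]
\end{proof}

We fix this $Y$. For $p\in P_T$, let $y(p)$ be a nearest center of $Y$ and let $d_p=d(p,Y)$.

\begin{definition}
A facility $f$ is \emph{$\rho$-dense} at time $t$ if $n_t(f,\rho)\ge\lambda/\rho^z$, and \emph{$\rho$-sparse} otherwise. A center $x\in X$ is \emph{redundant} in $X$ if, for some $\rho>0$, it is $\rho$-sparse at time $t_0$ and another center of $X$ lies within distance $20\eta\rho$ of it.
\end{definition}

A facility that is $\rho$-sparse at a time $t\ge t_0$ is also $\rho$-sparse at time $t_0$.

\begin{lemma}\label{lem:redundant}
If $X\subseteq F$, $|X|\le k$ and $\cost(X,P_{t_0})\le M$, then at most $4J$ centers are redundant in $X$.
\end{lemma}
\begin{proof}
Join every center to its nearest other center, breaking ties by a fixed order on pairs. This gives a forest, which we color properly with two colors. If more than $4J$ centers are redundant, then $2J+1$ of them have the same color. Delete these. Their nearest neighbors survive.

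Consider a client at distance $a$ from its nearest center $x$, where $x$ is deleted and $\rho$ witnesses its redundancy. The client now pays at most $(a+20\eta\rho)^z$. This is at most $2^za^z$ if $a>\rho$. For each of the fewer than $\lambda/\rho^z$ clients with $a\le\rho$, it is at most $2^za^z+(40\eta\rho)^z$. By~\eqref{eq:Jlambda}, the new cost is at most $2^zM+(2J+1)(40\eta)^z\lambda\le2^{z+1}M$. This contradicts~\eqref{eq:rigid}.
\end{proof}

\subsection{Dense Regions}

The \emph{scales} of the stage are the numbers $4^i(M/n)^{1/z}$ for $i=0,1,\dots$. For a time $t$ and a scale $\rho$, let $F(t,\rho)$ be the set of $\rho$-dense facilities. We need a neighborhood of this set whose boundary avoids tight groups of clients.

Scan the facilities $f$ in nonincreasing order of $n_t(f,\eta\rho)$. Make $f$ a \emph{pivot} if its distance to every earlier pivot exceeds $10\eta\rho$. For $x\in V$, let $\hat x$ be the pivot within distance $5\eta\rho$ of $x$ if there is one, and let $\hat x=x$ otherwise. There cannot be two such pivots. The \emph{dense region} is
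\[
\cR(t,\rho)=\{x\in V: d(\hat x,F(t,\rho))\le2\rho\}.
\]
Since $\eta\le1/10$,
\begin{equation}\label{eq:region}
d(x,F(t,\rho))\le2.5\rho\ \text{ for }x\in\cR(t,\rho),\qquad d(x,F(t,\rho))>1.5\rho\ \text{ for }x\notin\cR(t,\rho).
\end{equation}
Let $\cut(t,\rho)$ be the number of $p\in P_t$ such that exactly one of $p$ and $y(p)$ lies in $\cR(t,\rho)$. The next lemma shows that most regions cut $Y$ cheaply, although they are defined without it.

\begin{lemma}\label{lem:cut}
For scales $\rho_1<\rho_2<\cdots$ and times $t_0\le t_1\le t_2\le\dots\le T$, we have $\sum_i\rho_i^z\,\cut(t_i,\rho_i)\le4M/\eta^z$.
\end{lemma}
\begin{proof}
Fix $(t,\rho)=(t_i,\rho_i)$ and let $\far(\rho)$ be the number of $p\in P_T$ with $d_p>\eta\rho$. Call $y\in Y$ \emph{split} if $\Ball(y,\eta\rho)$ meets both $\cR(t,\rho)$ and its complement. A cut client with $d_p\le\eta\rho$ lies in the ball $\Ball(y,\eta\rho)$ of a split center. By~\eqref{eq:region}, a split center satisfies
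\begin{equation}\label{eq:split}
1.4\rho<d(y,F(t,\rho))\le2.6\rho .
\end{equation}
In particular it is $\rho$-sparse. Let $b_i$ be the number of split centers that are redundant in $Y$. Their balls contain at most $b_i\lambda/\rho^z$ clients of $P_t$.

Now let $y$ be split and not redundant, so that all other centers of $Y$ are farther than $20\eta\rho$ from $y$. No pivot lies within $4\eta\rho$ of $y$, since otherwise $\hat x$ would be constant on $\Ball(y,\eta\rho)$. So $y$ is not a pivot, and there is a pivot $f$ with $d(f,y)\le10\eta\rho$ and $n_t(f,\eta\rho)\ge n_t(y,\eta\rho)$. The clients in $\Ball(f,\eta\rho)$ are farther than $3\eta\rho$ from $y$ and farther than $9\eta\rho$ from the rest of $Y$, so they are counted by $\far(\rho)$. Different such $y$ have different pivots, and the balls of different pivots are disjoint. Hence
\[
\rho_i^z\,\cut(t_i,\rho_i)\le2\rho_i^z\,\far(\rho_i)+b_i\lambda .
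\]
The scales grow by factors of at least $4$, so $\sum_i\rho_i^z\far(\rho_i)\le\frac43\sum_p(d_p/\eta)^z\le\frac43M/\eta^z$. The sets $F(t_i,\rho_i)$ increase with $i$, so a center can satisfy~\eqref{eq:split} for only one $i$. Thus $\sum_ib_i\le4J$ by Lemma~\ref{lem:redundant}. Finally, $4J\lambda\le M/\eta^z$ by~\eqref{eq:Jlambda}.
\end{proof}

\section{Description of \stagealgo}\label{sec:alg}

Put $\bar L=3+\lceil\log_2n\rceil$ and $\delta=\eps/(4\beta\bar L)$. Let $G$ be the least integer such that
\[
G\ge\frac{8\cdot6^z\beta^2K}{\eps\eta^z}\qquad\text{and}\qquad D:=4^{zG}\ge2G\lceil1/\delta\rceil .
\]
Then $D=O_\eps(\log n\log\log n)$. Let $L\le\bar L$ be the least integer with $D^{L-1}\ge2n$. For $1\le s\le L$, \emph{level} $s$ consists of the $G$ scales with $D^{s-1}M/n\le\rho^z<D^sM/n$, and its \emph{lifetime} is
\[
m_s=\Bigl\lfloor\frac{\delta n}{6^z\beta KD^s}\Bigr\rfloor .
\]
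Note that $m_L=0$.

A \emph{node} $v$ consists of a set $X_v$ of centers, a set $H_v$ of \emph{frozen} clients, an assignment $\sigma_v:H_v\to X_v$, a number $c_v$ and a deadline $\tau_v$. The root has depth $0$, empty sets, $c_v=0$ and deadline $n$. Nodes of depth $L$ are \emph{leaves}.

\paragraph{Building a Menu.} A \emph{menu} at time $t$ for a node $v$ of depth $s-1$ is a list of children of $v$. We build it by performing the following steps for each scale $\rho$ of level $s$.
\begin{enumerate}
\item Let $Q=(P_t\cap\cR(t,\rho))\setminus H_v$. The \emph{penalized cost} of $Z\subseteq F$ is
\[
\pc(Z)=\sum_{p\in Q}\min\{d(p,X_v\cup Z),\,6\rho\}^z .
\]
For $j=0,\dots,k$, compute a set $Z_j$ of at most $j$ facilities whose penalized cost is within a factor $\beta$ of the best such set (Lemma~\ref{lem:pc}).
\item For each $i=1,\dots,\lceil1/\delta\rceil$, take the least $j$ with $\pc(Z_j)\le i\delta M$. If it exists, create a child $w$ by Steps 3 and 4.
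\item Start with $X_w=X_v\cup Z_j$. While some $f\in F(t,\rho)$ has $d(f,X_w)>3\rho$, add it to $X_w$. We call these centers \emph{repairs}.
\item Put $H_w=H_v\cup Q$ and extend $\sigma_v$ by sending each client of $Q$ to its nearest center in $X_w$. Put $c_w=c_v+\pc(Z_j)$ and $\tau_w=\min\{t+m_s,\tau_v\}$.
\end{enumerate}
A menu has at most $G\lceil1/\delta\rceil\le D/2$ entries. By~\eqref{eq:region} and Step 3,
\begin{equation}\label{eq:covered}
d(x,X_w)\le6\rho\qquad\text{for all }x\in\cR(t,\rho).
\end{equation}

\paragraph{Searching the Tree.} \stagealgo{} visits the root at time $t_0$. The \emph{current time} is the first time for which no output has been produced. A visit to a node ends in success, once an output has been produced for every time up to its deadline, or in failure.
\begin{itemize}
\item A leaf has the current time $t$ as its deadline. If it has frozen all of $P_t$, has at most $k$ centers, and its assignment costs at most $M$, then we output it and the visit succeeds. Otherwise the visit fails.
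\item To visit any other node $v$, build a menu at the current time and visit its entries in order until one succeeds. If all of them fail, $v$ fails. If one succeeds and all times up to $\tau_v$ have been served, $v$ succeeds. Otherwise repeat with a fresh menu at the next time.
\end{itemize}
Whenever we output a leaf, we give its centers distinct labels so as to minimize the number of label changes. This is an assignment problem.

\begin{lemma}\label{lem:pc}
Each $Z_j$ can be computed with one call to $\cA$.
\end{lemma}
\begin{proof}
The function $g(x)=\min\{d(x,X_v),6\rho\}$ is $1$-Lipschitz. Add a facility $\star$ and define $d'(x,\star)=g(x)$ and $d'(x,x')=\min\{d(x,x'),g(x)+g(x')\}$. This is a metric once points at distance zero are identified. The $d'$-cost of $Z\cup\{\star\}$ on $Q$ equals $\pc(Z)$. Run $\cA$ with $j+1$ centers on $Q$ together with $\lceil Kn\rceil$ clients at $\star$. If $\star$ is not opened, open it in place of the nearest open center, which is at some distance $h$. By~\eqref{eq:tri}, the cost on $Q$ grows by at most a factor $1+\eps$ plus $Knh^z$, and the added clients save at least $Knh^z$. Return the centers other than $\star$.
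\end{proof}

\section{Bound on the Number of Changes}\label{sec:changes}

\begin{theorem}\label{thm:changes}
During one stage, \stagealgo{} makes $O_\eps(n\log^6n)$ label changes and visits polynomially many nodes.
\end{theorem}

We first show that few labels are at stake below a deep node.

\begin{lemma}\label{lem:hamming}
If two consecutive outputs descend from the same node $v$ of depth $s\ge1$, then $O_\eps(n/D^{s-1})$ labels change between them.
\end{lemma}
\begin{proof}
Let $v$ be built at time $t$ with scale $\rho$, and let the two outputs have center sets $X_1,X_2\supseteq X_v$. Both cost at most $M$ on $P_t$. Match $x_1\in X_1$ with $x_2\in X_2$ if $d(x_1,x_2)\le2\eta\rho$ and neither has another center of its own set within distance $4\eta\rho$. By the triangle inequality, this is a matching. A center of $X_v$ lies in both sets, so it can only be matched with itself. We may therefore extend the matching by the identity on $X_v$. Let matched centers have the same label, and give the remaining labels to the other centers of $X_2$.

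Clients of $H_v$ keep their labels. At most $m_s$ clients arrived after time $t$. At most $2M/(\eta\rho)^z$ clients of $P_t$ are farther than $\eta\rho$ from their center in one of the two outputs. Any other client lies outside $\cR(t,\rho)$ and within $\eta\rho$ of both its centers, which are then $\rho$-sparse at time $t$ by~\eqref{eq:region}. These two centers are matched unless one of them is redundant in its set. By Lemma~\ref{lem:redundant}, this happens for at most $8J\lambda/\rho^z$ clients. By~\eqref{eq:Jlambda}, the number of changes is at most $m_s+O_\eps(M/\rho^z)=O_\eps(n/D^{s-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:changes}]
Let $N_s$ be the number of visited nodes of depth $s$, and put $\delta'=\delta/(6^z\beta K)$. A menu of level $s$ either is the last one built for its node or serves $m_s+1>\delta'n/D^s$ time steps. Hence
\[
N_s\le\frac D2\Bigl(N_{s-1}+\frac{D^s}{\delta'}\Bigr),
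\]
and $N_s\le D^{s+1}/\delta'$ follows by induction from $N_0=1$. This is polynomial because $D^{L-2}<2n$.

Consider two consecutive outputs whose deepest common ancestor has depth $s-1$. Charge their label changes to the ancestor of depth $s$ of the second output. The visit to this node began after the first output, so no node is charged twice. The charge is $O_\eps(n/D^{s-2})$, by Lemma~\ref{lem:hamming} if $s\ge2$ and trivially if $s=1$. The first output of the stage changes at most $n$ labels. The total is $O_\eps(nLD^3/\delta')=O_\eps(n\log^6n)$.
\end{proof}

\section{Cost Analysis of \stagealgo}\label{sec:cost}

Every output costs at most $M$ by construction. It remains to show that the search does not give up too early.

\begin{theorem}\label{thm:nofail}
The root does not fail at any time $t\le T$.
\end{theorem}

We begin by paying for the repairs. Let $a_v$ be the number of repairs on the path from the root to $v$.

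\begin{lemma}\label{lem:repairs}
For every node $v$, the assignment $\sigma_v$ costs at most $c_v$, and $\cost(X_v,H_v)+\lambda a_v\le c_v$.
\end{lemma}
\begin{proof}
We use induction on the depth. Let $w$ be a child of $v$. By~\eqref{eq:covered}, a client $p\in Q$ pays at most its term in $\pc(Z_j)$, which proves the first claim.

For the second, follow $\Psi=\sum_{p\in H_w}\min\{d(p,X_w),6\rho\}^z$ during Step 3. Initially $\Psi\le\cost(X_v,H_v)+\pc(Z_j)$. When $f$ is added, $\Ball(f,\rho)$ contains at least $\lambda/\rho^z$ clients of $P_t$, and all of them lie in $H_w$ by~\eqref{eq:region}. The term of each drops from at least $(2\rho)^z$ to at most $\rho^z$. So every repair lowers $\Psi$ by at least $\lambda$. At the end $\Psi=\cost(X_w,H_w)$, by~\eqref{eq:covered} for this and the earlier, smaller scales.
\end{proof}

Next we measure how well a node can still be completed by $Y$. Put $Y_v=Y$ at the root. For a child $w$ of $v$ built at time $t$ with scale $\rho$, put $Y_w=Y_v\setminus\cR(t,\rho)$. For $p\in P_T\setminus H_v$ define
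\[
\ch_v(p)=\begin{cases}(1+\eps)d_p^z&\text{if }y(p)\in Y_v,\\ d(p,X_v)^z&\text{otherwise,}\end{cases}
\qquad\text{and let}\qquad
\Phi(v)=c_v+\beta\sum_{p\in P_{\min\{\tau_v,T\}}\setminus H_v}\ch_v(p).
\]

\begin{lemma}\label{lem:step}
Consider a menu built for $v$ at a time $t\le T$, and let $\rho$ be one of its scales. Put $e=6^z\beta K\rho^z\cut(t,\rho)$. If $\Phi(v)+e\le M$, then the menu has an entry $w$ with
\[
\Phi(w)\le\Phi(v)+e+2\delta M\qquad\text{and}\qquad |X_w|+|Y_w|-a_w\le|X_v|+|Y_v|-a_v .
\]
\end{lemma}
\begin{proof}
Let $\cR=\cR(t,\rho)$ and $Y^-=Y_v\cap\cR$. Write $\cut(t,\rho)=u_1+u_2$, where $u_1$ counts the cut clients inside $\cR$ and $u_2$ those outside. The term of $p\in Q$ in $\pc(Y^-)$ is at most $\ch_v(p)$, unless $y(p)\in Y_v\setminus\cR$. In that case $p$ is cut and its term is at most $(6\rho)^z$. Hence
\[
\pc(Y^-)\le\sum_{p\in Q}\ch_v(p)+(6\rho)^zu_1 ,
\]
and in particular $\beta\,\pc(Y^-)\le\Phi(v)+e\le M$. Let $w$ be the entry for the least $i\ge1$ with $i\delta M\ge\beta\,\pc(Y^-)$. It exists, because the index $|Y^-|$ qualifies in Step 2. It uses some $j\le|Y^-|$, which gives the second inequality, and it has $\pc(Z_j)\le\beta\,\pc(Y^-)+\delta M$.

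Now let $p\notin H_w$ arrive by time $\min\{\tau_w,T\}$. We have $\ch_w(p)\le\ch_v(p)$ unless $y(p)\in Y^-$. If $y(p)\in Y^-$, then~\eqref{eq:covered} and~\eqref{eq:tri} give
\[
\ch_w(p)\le(d_p+6\rho)^z\le\ch_v(p)+K(6\rho)^z .
\]
Such a client is either one of the $u_2$ cut clients outside $\cR$ or one of at most $m_s$ clients that arrive after time $t$, where $s$ is the level of the menu. The choice of $m_s$ gives $\beta K(6\rho)^zm_s\le\delta M$. Adding these estimates proves the first inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nofail}]
Call the root \emph{good}. In each menu built for a good node at a time $t\le T$, choose the scale that minimizes $\rho^z\cut(t,\rho)$, and call the entry given by Lemma~\ref{lem:step} good.

We check that the lemma always applies. Along a path from the root, the times of the menus are nondecreasing and their scales increase. Each chosen value $\rho^z\cut(t,\rho)$ is at most the average over the $G$ scales of its menu. By Lemma~\ref{lem:cut}, the quantities $e$ along the path, including that of the menu being considered, sum to at most
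\[
6^z\beta K\cdot\frac{4M}{G\eta^z}\le\eps B .
\]
The terms $2\delta M$ sum to at most $2\delta\bar LM\le\eps B$. At the root, $\Phi\le\beta(1+\eps)^2B$. Since $\beta(1+\eps)^2B+2\eps B\le M$, induction shows that the hypothesis of Lemma~\ref{lem:step} holds and that every good node has $\Phi\le M$.

Let $w$ be a good leaf, built at time $t$ with scale $\rho$. Then $\rho^z\ge2M\ge\max\{\lambda,B\}$. Every client of $P_t$ has a facility within distance $B^{1/z}\le\rho$, and this facility is $\rho$-dense because $\lambda/\rho^z\le1$. So $H_w=P_t$. By Lemma~\ref{lem:repairs}, $\sigma_w$ costs at most $c_w\le\Phi(w)\le M$, and $a_w\le M/\lambda=(\ell+1)/2$. As $a_w$ is an integer, $a_w\le\ell$, and so $|X_w|\le|Y|+a_w\le k$. Thus a visit to a good leaf succeeds.

If a good node that is not a leaf fails by time $T$, then so does the good entry of its last menu. By induction from the leaves, no good node fails by time $T$.
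\end{proof}

\section{Label-Consistent $k$-Clustering Algorithm and Analysis}\label{sec:all}

\paragraph{Choosing the Stages.} While the optimum is zero, we serve each client at its own location, and no label changes. When it becomes positive, we set $B$ to the cost found by $\cA$ divided by $\alpha$. For each new value of $B$, we start with the least $J$ of the form $2^i-1$ such that $2J+1\ge k$. Then $J<k$, and~\eqref{eq:rigid} holds trivially.

At the beginning of each time step $t$ of a stage, including its first, we run $\cA$ with $k-J$ centers. There are three ways in which the stage can end.
\begin{enumerate}
\item The cost found exceeds $2^{z+1}\beta M$, and $J\ge1$. Then $\OPT_{k-J}(P_t)>2^{z+1}M$. We start a stage with the same $B$ and with $(J-1)/2$ in place of $J$. It satisfies~\eqref{eq:rigid}.
\item The cost found exceeds $2^{z+1}\beta M$, and $J=0$. Then $\OPT_k(P_t)>B$.
\item The cost found is at most $2^{z+1}\beta M$, but the root fails. Then $t>T$ by Theorem~\ref{thm:nofail}, so again $\OPT_k(P_t)>B$.
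\end{enumerate}
In the last two cases we multiply $B$ by $1+\eps$.

Hence $B\le(1+\eps)\OPT_k(P_t)$ at all times, and every output is a $(1+O(\eps))\alpha$-approximation. There are $O_\eps(\log(n\Delta)\log n)$ stages. By Theorem~\ref{thm:changes}, the number of label changes is $O_\eps(n\log^7n\log(n\Delta))$.

\paragraph{From Label Changes to Reassignments.} A client may keep its label while its center moves. We fix this by choosing the centers lazily.

\begin{lemma}\label{lem:lazy}
Given an online sequence of labelings with $R$ label changes, one can choose centers in $F$ online so that there are $O_\eps(n+R)$ reassignments and every cluster always costs at most $1/(1-3\eps)$ times its cost with its best center.
\end{lemma}
\begin{proof}
Let $\gamma=\eps/(6\cdot2^zK)$. To compute the center of a cluster $Q$, put $m=\lfloor\gamma|Q|\rfloor$. Choose $c\in F$ and $S\subseteq Q$ with $|S|=|Q|-2m$ so as to minimize $\cost(c,S)$. Recompute the center once more than $m$ clients have joined or left. A recomputation after $\mu>\gamma|Q|$ such events reassigns at most $(1+1/\gamma)\mu$ clients, and there are at most $n+2R$ events in total.

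Let $Q'$ be the cluster at a time before the next recomputation, let $o$ be its best center, and let $h=d(c,o)$. The set $S$ consists of clients of $Q$ closest to $c$. At most $m$ clients of $S$ have left, and at least $m$ clients of $Q\setminus S$ remain. So $\cost(c,S\setminus Q')\le\cost(c,Q')$. Also $|S\triangle Q'|\le3m$, and~\eqref{eq:tri} gives $|d(p,c)^z-d(p,o)^z|\le\eps d(p,c)^z+Kh^z$ for all $p$. Since $\cost(c,S)\le\cost(o,S)$,
\[
\cost(c,Q')-\cost(o,Q')\le\sum_{p\in S\triangle Q'}|d(p,c)^z-d(p,o)^z|\le2\eps\,\cost(c,Q')+3mKh^z .
\]
Finally, $|Q|h^z/2\le\sum_{p\in Q'}(d(p,c)+d(p,o))^z\le2^z\cost(c,Q')$. So the last term is at most $\eps\,\cost(c,Q')$.
\end{proof}

\paragraph{Removing the Knowledge of $n$.} We use the next power of two above the current time in place of $n$, and restart whenever it is exceeded. The bounds for the successive runs form a geometric series. This completes the proof of Theorem~\ref{thm:main}.

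\section{Logarithmically Many Changes for Every Client}\label{sec:log}

We now prove Theorem~\ref{thm:log}. Constants in this section depend only on $z$. For a client $p$ and a \emph{price} $\lambda>0$, define at time $t$
\[
r_\lambda(p)=\min\{r: r^z\,n_t(p,r)\ge\lambda\},\qquad w_\lambda(p)=\lambda/r_\lambda(p)^z\in[1,n].
\]
The closed ball of radius $r_\lambda(p)$ around $p$ contains at least $w_\lambda(p)$ clients, and the open ball contains at most $w_\lambda(p)$. For $c\ge1$ we have $r_{c\lambda}(p)\le c^{1/z}r_\lambda(p)$. So the \emph{weight} $w_\lambda(p)$ is nondecreasing in both $\lambda$ and $t$.

\subsection{Separated Balls}

A ball $a$ is given by a center and a radius $r_a$, and distances to balls are measured to their centers. The ball is \emph{$\lambda$-heavy} if $r_a^z\,n_t(a,r_a)\ge\lambda$. It is \emph{within $R$} of a point $p$ if $d(p,a)+r_a\le R$. For $\kappa\ge1$, a ball $a$ \emph{$\kappa$-covers} a ball $x$ if $d(a,x)+r_a\le8\kappa r_x$. A family is \emph{$\kappa$-separated} if
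\[
d(a,b)\ge\kappa r_a/2+2\kappa r_b\qquad\text{for all distinct members with }r_a\ge r_b .
\]

\begin{lemma}\label{lem:exchange}
Suppose that no member of a $\kappa$-separated family $\kappa$-covers $x$. If no member $b$ has $d(b,x)\le\kappa r_b$, then adding $x$ keeps the family $\kappa$-separated. Otherwise, let $b$ be such a member of least radius. Then $r_x\le r_b/2$, and replacing $b$ by $x$ keeps the family $\kappa$-separated.
\end{lemma}
\begin{proof}
A member $a$ with $d(a,x)>\kappa r_a$ satisfies $2d(a,x)\ge d(a,x)+r_a>8\kappa r_x$. The two bounds $d(a,x)>\kappa r_a$ and $d(a,x)>4\kappa r_x$ imply the separation of $a$ and $x$, whichever is larger. For $b$ we have $(\kappa+1)r_b>8\kappa r_x$, so $r_x\le r_b/2$. Any other member $a$ with $d(a,x)\le\kappa r_a$ has $r_a\ge r_b$, and
\[
d(a,x)\ge d(a,b)-\kappa r_b\ge\kappa r_a/2+\kappa r_b\ge\kappa r_a/2+2\kappa r_x .\qedhere
\]
\end{proof}

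\subsection{Description of the Algorithm}

Put $\Lambda=10^4$ and $C=10^4\Lambda^2$.

\paragraph{Anchors.} The \emph{anchor process} at price $\lambda$ maintains a $\Lambda$-separated family of $\lambda$-heavy balls, called \emph{anchors}. While the ball $(p,r_\lambda(p))$ of some client is not $\Lambda$-covered by an anchor, it inserts that ball by Lemma~\ref{lem:exchange}. An addition starts a \emph{chain}, and a replacement continues the chain of the replaced anchor. Radii at least halve along a chain, so a chain has $O(\log n)$ anchors. By induction, if $x'$ equals $x$ or follows it in a chain, then
\begin{equation}\label{eq:drift}
d(x,x')+r_{x'}\le2\Lambda r_x .
\end{equation}
The process \emph{overflows}, and stops, when it would start a $(k+1)$-st chain.

\paragraph{Phases.} While there are at most $k$ distinct client locations, each is its own cluster. When one more appears, we run the process at a price so small that it overflows. It suffices that $8\Lambda\lambda^{1/z}$ be less than the least distance between two locations.

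After any overflow, we multiply the price by $2^z$ and run the process from scratch on the current clients, repeating until it does not overflow. This starts a \emph{phase}, during which the process continues at that price $\lambda$ until it overflows. At a price of at least $n\Delta^z$, one anchor covers everything. So there are $O(\log(n\Delta))$ phases.

\paragraph{Guards.} There may be far fewer than $k$ anchors, so we build the clusters from a second family. The \emph{guards} are a $12$-separated family of exactly $k$ balls that are $(\lambda/2^z)$-heavy. Each carries a different label. At the start of a phase, they are the $k$ anchors held by the last run that overflowed.

Every anchor $x$ has a \emph{host}, which is a guard $b$ that $12$-covers it, that is, $d(b,x)+r_b\le96r_x$. Since the anchors are $\Lambda$-separated, different anchors have different hosts. We find a host for each anchor at the start of the phase, and for each later anchor $x$ when it is created, as follows.

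If some guard $12$-covers $x$, it becomes the host. Otherwise we insert a copy of $x$ into the guards by Lemma~\ref{lem:exchange}, and the copy becomes the host. If it replaces a guard $b$, then $b$ does not host another anchor $x'$, since that would give $d(x,x')\le12r_b+d(b,x')\le1152\,r_{x'}$. If it is added, we delete a guard that hosts no anchor, which exists because there are at most $k-1$ other anchors.

Inside a phase, the copy inherits the label of the removed guard. If $x$ continues a chain, we then swap the labels of the old and the new host, when necessary, so that the chain's host keeps the same label throughout the phase.

At the start of a phase, labels are distributed after all hosts have been found. For each guard $b$ of the previous output, let $b'$ be the new guard nearest to $b$. If more than half of the clients in the ball $b'$ had the label of $b$, then $b'$ receives this label. The remaining labels are distributed arbitrarily.

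\paragraph{Clusters and Centers.} The \emph{core} of a guard $b$ is $\Ball(b,3r_b)$. Cores are disjoint by separation. Each client $p$ \emph{follows} a chain, whose anchor $\Lambda$-covers $(p,r_\lambda(p))$ at the time it is chosen. The choice is made on arrival, at the start of each phase, and whenever $r_\lambda(p)$ falls below half its value at the last choice.

Let $b(p)$ be the guard whose core contains $p$ if there is one, and otherwise the host of the chain that $p$ follows. We give $p$ the label of $b(p)$. The center of a guard is the client in its core that is the best center for the clients in its core. We recompute it whenever their number has doubled.

A phase has $O(k\log n)$ guards, and each computes its center $O(\log n)$ times. This proves the third claim of Theorem~\ref{thm:log}.

\subsection{Cost Analysis}

\begin{lemma}\label{lem:near}
Suppose that $p$ chooses a chain when $r_\lambda(p)=r$. Then the host of that chain is within $Cr/4$ of $p$ for the rest of the phase. Moreover, $b(p)$ is always within $Cr_\lambda(p)$ of $p$.
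\end{lemma}
\begin{proof}
The chosen anchor is within $8\Lambda r$ of $p$. By~\eqref{eq:drift}, its successors are within $16\Lambda^2r$, and their hosts are within $96\cdot16\Lambda^2r\le Cr/4$. So the host $b'$ of the chain that $p$ currently follows is within $Cr_\lambda(p)/2$. If $p$ lies in the core of $b\ne b'$, then $6r_b\le d(b,b')\le3r_b+Cr_\lambda(p)/2$. Hence $d(p,b)+r_b\le4r_b\le Cr_\lambda(p)$.
\end{proof}

\begin{lemma}
Every output is an $O(1)$-approximation.
\end{lemma}
\begin{proof}
Let $O\subseteq V$ be any $k$ centers, of total cost $S$, and let $o(p)$ be the center of $O$ nearest to $p$. Call a guard $b$ \emph{hit} if some $o_b\in O$ lies within distance $2r_b$ of it. These centers $o_b$ are distinct. The clients in the ball of a guard that is not hit pay at least $\lambda/2^z$ in $O$. So at most $2^zS/\lambda$ guards are not hit. As there are exactly $k$ guards, at most $2^zS/\lambda$ centers of $O$ are \emph{extra}, meaning not of the form $o_b$.

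Call $p$ \emph{regular} if, for some hit guard $b$, it lies in the core of $b$ and $o(p)=o_b$. We claim that
\begin{equation}\label{eq:irregular}
\sum_{p\text{ not regular}}r_\lambda(p)^z=O(S).
\end{equation}
If $o(p)=o_b$ and $p$ is outside the core of $b$, then heaviness of $b$ gives $r_\lambda(p)\le2(d(p,b)+r_b)\le8d(p,O)$. Now consider an extra center that serves $m$ clients at cost $S'$. At least half of them lie within distance $(2S'/m)^{1/z}$ of it, so each of the $m$ clients has
\[
r_\lambda(p)\le\max\{d(p,O)+(2S'/m)^{1/z},\ (2\lambda/m)^{1/z}\}.
\]
They contribute $O(S'+\lambda)$ in total. Summing over the extra centers proves~\eqref{eq:irregular}.

By Lemma~\ref{lem:near}, every client pays $O(r_\lambda(p)^z)$ in our output, which accounts for the clients that are not regular. Let $b$ be hit, let $Q$ be the clients in its core, and let $Q_0$ be those present when its center $c$ was computed. Then $|Q|\le2|Q_0|$. Comparing $c$ with the client of $Q_0$ nearest to $o_b$ gives $\cost(c,Q_0)\le2^z\cost(o_b,Q_0)$. Hence $|Q_0|\,d(c,o_b)^z=O(\cost(o_b,Q_0))$, and so $\cost(c,Q)=O(\cost(o_b,Q))$. In $\cost(o_b,Q)$, a regular client contributes $d(p,O)^z$. Any other client contributes at most $(5r_b)^z=O(r_\lambda(p)^z)$ by Lemma~\ref{lem:near}. Summing over $b$ and using~\eqref{eq:irregular} completes the proof.
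\end{proof}

\subsection{Consistency Analysis}

Fix a client $p$. We first count its changes within a phase.

\begin{lemma}\label{lem:phase}
Let $r$ and $r'$ be the values of $r_\lambda(p)$ at the first and the last output of a phase at which $p$ is present. Between these outputs, the label of $p$ changes $O(1+\log(r/r'))$ times.
\end{lemma}
\begin{proof}
The client switches chains at most $\log_2(r/r')$ times. Any other change of its label requires that a guard whose core contains $p$ be created, deleted or relabeled. Cores are disjoint, so there is at most one more such deletion than there are such creations.

Call an anchor $x$ \emph{close} if $d(p,x)\le300r_x$. A guard is created or relabeled only when an anchor takes it as its host or gives it up. If the core of the guard contains $p$, this anchor is close. Each anchor takes a host once and gives it up at most once. So it suffices to count the close anchors that exist between the two outputs.

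By separation, at most one exists at the first output. Let $x'$ be a close anchor created later, and let $x$ be any earlier anchor of the phase. The ball $x'$ was not $\Lambda$-covered by the then current anchor of the chain of $x$. By~\eqref{eq:drift},
\[
8\Lambda r_{x'}<300r_{x'}+d(p,x)+2\Lambda r_x .
\]
If $x$ is close, this gives $r_{x'}\le r_x/2$. If $x$ is an anchor that $\Lambda$-covers $(p,r)$ at the first output, it gives $r_{x'}\le3\Lambda r$. Finally, $x'$ is $\lambda$-heavy, so $r'\le301r_{x'}$. The radii of these anchors thus decrease geometrically within $[r'/301,\,3\Lambda r]$.
\end{proof}

The number of phases depends on $\Delta$, so we must show that most phases leave $p$ alone. Let phase $j$ have price $\lambda_j$ and outputs at times $t_j,\dots,t_{j+1}-1$. Fix an integer $h$ with $2^{h-2}\ge4C$, and put $\gamma=(8C)^{-z}/3$. For $j\ge2$ such that $p$ is present at time $t_j-1$, define two weights of $p$:
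\begin{itemize}
\item $w_j^-$ is its weight at price $2^{-zh}\lambda_{j-1}$ and time $t_j-1$;
\item $w_j^+$ is its weight at price $2^{zh}\lambda_j$ and time $t_{j+1}-1$.
\end{itemize}

\begin{lemma}\label{lem:quiet}
If $w_j^+\le(1+\gamma)w_j^-$, then $p$ has the same label at all times from $t_j-1$ to $t_{j+1}-1$.
\end{lemma}
\begin{proof}
Put $W=w_j^-$, $u_0=(\lambda_{j-1}/W)^{1/z}$ and $u=(\lambda_j/W)^{1/z}\ge u_0$. Call a client \emph{inner} if it is present at time $t_j-1$ and lies within distance $2^{-h}u_0$ of $p$. There are at least $W$ inner clients, including $p$. By the definition of $w_j^+$, the ball $\Ball(p,4Cu)$ contains at most $(1+\gamma)W$ clients at all the times considered. So it contains at most $\gamma W$ clients that are not inner.

Let $(\lambda,v)$ be $(\lambda_{j-1},u_0)$ at time $t_j-1$, and $(\lambda_j,u)$ during phase $j$. By monotonicity of weights, $r_\lambda(p)\le v$. Call a guard \emph{near} if it is within $4Cv$ of $p$. A near guard $a$ is $(\lambda/2^z)$-heavy, so it contains at least $W/(8C)^z=3\gamma W$ clients, and most of them are inner. It contains at most $2W$ clients, so $r_a\ge v/4$. Since inner clients are at distance at most $v/2$ from each other, all of them lie in the core of $a$. In particular, there is at most one near guard at any time.

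By Lemma~\ref{lem:near}, the host of the chain that $p$ chooses at time $t_j$ is near throughout phase $j$. So $p$ lies in the core of this host, whose label does not change during the phase.

It remains to compare times $t_j-1$ and $t_j$. Let $b$ and $b'$ be the guards $b(p)$ at these times. Both are near, and both are within $Cu$ of $p$. All inner clients had the label of $b$, and they form a majority in the ball $b'$. Suppose that another new guard $b''$ has $d(b,b'')\le d(b,b')\le2Cu$. Then $d(p,b'')\le3Cu$ and $6r_{b''}\le d(b',b'')\le4Cu$, so $b''$ is near as well, which is impossible. Hence $b'$ is the new guard nearest to $b$, and it receives the label of $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Only the second claim remains. The first phase in which $p$ is present contributes $O(\log n)$ changes by Lemma~\ref{lem:phase}. Consider a later phase $j$, together with the transition into it. In Lemma~\ref{lem:phase} we have $(r/r')^z\le w_j^+/w_j^-$. By Lemma~\ref{lem:quiet}, nothing changes unless this ratio of weights exceeds $1+\gamma$. So the phase contributes $O(\log(w_j^+/w_j^-))$ changes.

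The price grows by a factor of at least $2^z$ per phase, so $w_j^+\le w_{j+2h+1}^-$. All weights lie in $[1,n]$. Summing separately over each residue class of $j$ modulo $2h+1$ gives $\sum_j\log(w_j^+/w_j^-)\le(2h+1)\log n$.
\end{proof}

If all clients lie in a given set $F$, then Lemma~\ref{lem:lazy} turns these labelings into an $O(1)$-approximation with $O(n\log n)$ reassignments.

\section{Lower Bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $h=\lfloor\log_2k\rfloor$, $N=2^h$, $b=4c$ and $W=\lfloor(n-k+1)/N\rfloor$, so that $WN\ge n/4$. Take the $N$ leaves of a complete binary tree, and let two leaves be at distance $b^i$ if their lowest common ancestor has height $i$. Add $k-1$ \emph{remote} points, each at distance $nb^{h+1}$ from all other points. The stream places $W$ clients on every leaf and then one client on each remote point.

For $0\le i\le h$, let $t_i$ be the time at which all leaf clients and exactly $k-N/2^i$ remote clients are present. Opening the occupied remote points and one leaf in each subtree of height $i$ shows that $\OPT_k(P_{t_i})\le WNb^{iz}$. In a $c$-approximation, every remote client must therefore be alone in its cluster. So the leaf clients use at most $N/2^i$ labels.

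Call a leaf client \emph{local} at time $t_i$ if its center lies in its own subtree of height $i$. Any other leaf client pays at least $b^{(i+1)z}$, so at least $3WN/4$ clients are local. A label is carried by at most $W2^i$ local clients. At time $t_{i+1}$, leaf clients use at most $N/2^{i+1}$ labels, so at most $WN/2$ of these local clients still have the label they had at time $t_i$. Hence at least $WN/4\ge n/16$ labels change between $t_i$ and $t_{i+1}$, for each $i=0,\dots,h-1$.
\end{proof}

\end{document}
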